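# Two-gluon exchange at all energies and one-loop QCD factorization in exclusive $\gamma^*\gamma^*\to V_LV_L$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the $O(\alpha_s^2)$ two-gluon exchange amplitude for forward $\gamma^*\gamma^*\to V_1V_2$, at arbitrary energy and virtualities, for longitudinal and transverse photons. It is the complete leading amplitude for $\rho^0\phi$ and $\omega\phi$, and the pure-singlet one-loop correction for $\rho^0\rho^0$. At moderate energy, we extend the factorization with transition distribution amplitudes (TDA) to one loop in this channel and obtain the gluon TDA. At high energy, we recover the impact representation and find two terms beyond it: a real double logarithm, and a transverse amplitude that does not fall with energy.

## 1 Introduction: Exclusive processes between the collinear and Regge limits

### 1.1 Motivation

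The reaction

$$\gamma^*(q_1)\,\gamma^*(q_2)\to V_1(k_1)\,V_2(k_2),\qquad V_i=\rho^0_L,\ \omega_L,\ \phi_L,\tag{1}$$

has been studied in two separate approximations.

At fixed energy $W$, quark exchange is known at order $\alpha_s$ for real [1] and virtual [2] photons. One-loop corrections exist for real photons and charged mesons [3]. The Born amplitude factorizes with a generalized distribution amplitude (GDA) [4]. Pire, Segond, Szymanowski and Wallon [5] showed, for two hard photons in forward kinematics, that it factorizes with a GDA for transverse photons and with a TDA for longitudinal ones.

At asymptotic energy, two-gluon exchange dominates. It is known in the impact representation [6,7], with BFKL corrections up to next-to-leading logarithms [8]. These calculations keep only the leading power of $W^2$.

Here we compute two-gluon exchange without any expansion in $W^2$, $Q_1^2$ or $Q_2^2$. To our knowledge this has not been done before. A single formula then covers the GDA, TDA and Regge regions. Like [5], we work at leading twist and in the forward direction. We do not compute the non-singlet one-loop graphs, which also contribute to $\rho^0\rho^0$.

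### 1.2 From distribution amplitudes to two-gluon exchange

We neglect masses and treat all invariants as hard. The distribution amplitudes (DA) are defined by

$$\langle V(k)|\bar q(z)\gamma^\mu q(0)|0\rangle=f^q_V\,k^\mu\int_0^1dx\,e^{ix\,k\cdot z}\phi(x).$$

They are symmetric under $x\to\bar x=1-x$ and vanish linearly at the end points. We set $F_V=\sum_qe_qf_V^q$, which equals $f_\rho/\sqrt2$, $f_\omega/(3\sqrt2)$ and $-f_\phi/3$ for the three mesons.

We consider the graphs in which each meson closes its own quark line. Colour requires two gluons between the lines, and charge conjugation then requires one photon on each line. Transverse mesons give odd traces and decouple. If the mesons share no flavour, there are no other graphs up to order $\alpha_s^2$.

The forward kinematics is described by $A,B>0$, with $\alpha=1+A$ and $\beta=1+B$:

$$q_1=\alpha k_1-Bk_2,\quad q_2=\beta k_2-Ak_1,\qquad Q_1^2=\alpha BW^2,\quad Q_2^2=A\beta W^2 .$$

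The longitudinal polarizations are $(\alpha k_1+Bk_2)/Q_1$ and $(\beta k_2+Ak_1)/Q_2$. Inside kernels we set $W=1$.

## 2 Computation at fixed $W^2$

### 2.1 Direct calculation

With $\mathcal N=e^2\alpha_s^2F_1F_2(N_c^2-1)/N_c^2$, the amplitudes are

$$M_{LL}=\frac{\mathcal N}{Q_1Q_2}\int_0^1\!dx\,dy\,\phi_1(x)\phi_2(y)\big[\alpha\beta J_L(A,B)+AB\,J_L(-\alpha,-\beta)\big],\tag{2}$$

$$M_{TT}=\frac{\mathcal N\,\underline\varepsilon_1\!\cdot\underline\varepsilon_2}{2W^2}\int_0^1\!dx\,dy\,\phi_1(x)\phi_2(y)\big[J_T(A,B)+J_T(-\alpha,-\beta)\big].\tag{3}$$

The second terms have the two photons interchanged. Mixed amplitudes vanish by angular momentum conservation.

We use three conventions.

- A bar on a quantity means $(x,y)\to(\bar x,\bar y)$.
- "sw" means the image of the preceding terms in the bracket under $(x,A)\leftrightarrow(y,B)$.
- The sign $\simeq$ means equality after averaging over $x\leftrightarrow\bar x$ and over $y\leftrightarrow\bar y$. Only this average enters (2) and (3).

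Define

$$P=A+x,\quad R=B+y,\quad p=\ln\frac PA,\quad r=\ln\frac RB,\quad \Omega=B\beta x\bar x-A\alpha y\bar y .$$

For $k=0,1,2$ let $(A_k,B_k)=(A,B),(\bar P,B),(A,\bar R)$ and $\Lambda_k=xy+A_ky+B_kx$. Let $\Phi_k$ and $E_k$ be the values at $(u,v)=(A_k/x,B_k/y)$ of

$$\Phi=h(u)+h(v)+\ln(1+u)\ln(1+v)-\ln u\ln v+i\pi\ln\frac{(1+u)(1+v)}{uv},$$

$$E=\ln(uv)-\frac{(1+v)\ln[u(1+v)]+(1+u)\ln[v(1+u)]+i\pi}{1+u+v},$$

where $h(u)=\ln u\ln(1+1/u)-2\,\mathrm{Li}_2(-1/u)$. For $u,v<-1$, which occurs in the interchanged terms, we set $\Phi(u,v)=-\Phi(-1-u,-1-v)$.

**Our main result** is

$$J_L\simeq-\frac{2PR\,\Phi_0}{\bar x\bar y\Lambda_0^2}-2\left[\Big(1+\frac{\alpha^2y\bar PR}{\bar x\Lambda_1^2}\Big)\frac{\Phi_1}{\Omega}+\text{sw}\right]+\mathcal L,\tag{4}$$

$$J_T\simeq K_0\Phi_0+\left[K_1\Phi_1+\frac{E_1-E_0}{x\bar xyR}+\text{sw}\right]+\mathcal L+\mathcal S,\tag{5}$$

with

$$\begin{aligned}x\bar xy\bar y\,\mathcal L={}&\frac{2xy(\Lambda_1+x\bar y)}{\Lambda_1\Lambda_2}\Big(\ln\frac{xy}{AB}-i\pi\Big)-\frac{2x\bar y\bar PR}{\Lambda_1\bar\Lambda_2}(\bar p+r)\\&-\frac{\alpha^2y\bar y}{\Lambda_1\bar\Lambda_1}\ln\frac\alpha A-\frac{\beta^2x\bar x}{\Lambda_2\bar\Lambda_2}\ln\frac\beta B-2E_0,\end{aligned}\tag{6}$$

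$$AB\,\mathcal S=pr\Big(\frac P{x\bar x}-\frac1P\Big)\Big(\frac R{y\bar y}-\frac1R\Big)+\frac1{PR}\ln\frac x{\bar x}\ln\frac y{\bar y},\tag{7}$$

$$K_0=\frac1{AB\,x\bar xy\bar y}\left[\frac{PR(B\beta x^2+A\alpha y^2)}{\Lambda_0^2}-\frac{B\beta x\bar x+A\alpha y\bar y}{PR}\right],$$

$$K_1=\frac\alpha{B\Omega}\left[\frac{\alpha R}{\bar x\Lambda_1^2}\Big(B\beta x+\alpha y\bar y+\frac\Omega{\bar P}+\frac{\alpha\bar Py^2}x\Big)-\frac R{\bar P}-\frac{y\bar y\bar P}{x\bar xR}\right].$$

The derivation has four steps.

**The integrands.** One gluon has momentum $l=ak_1+bk_2+l_\perp$. We write $w=l^1+il^2$ and $\kappa=|w|^2$. The other gluon has longitudinal components $a'=-A-a$ and $b'=B-b$. All propagators have the form

$$D_j=(a-a_j)(b-b_j)-\kappa+i0,$$

with the following points $(a_j,b_j)$, of which the last two are auxiliary:

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
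| $a_j$ | $0$ | $x$ | $0$ | $-A$ | $-\bar P$ | $-A$ | $x$ | $-\bar P$ |
| $b_j$ | $0$ | $0$ | $-y$ | $B$ | $B$ | $\bar R$ | $-y$ | $\bar R$ |

The bar operation, combined with $(a,b)\leftrightarrow(a',b')$, exchanges $0,1,2,6$ with $3,4,5,7$.

Reversing a quark line exchanges its chirality, the order of its gluons, and its two momentum fractions. Together with gluon relabelling, this lets us fix the gluon order on both lines and the chirality of the first line, at the cost of a factor 8.

Use Weyl matrices with basis spinors $\chi_1,\chi_2$, and put

$$S_j=\begin{pmatrix}b-b_j&-w\\-w^*&a-a_j\end{pmatrix}.$$

Each line has the form $u^T\sigma^\mu M\sigma^\nu v$. With the photon matrix $\mathcal E$ or $\mathcal E'$ between the two gluons, the data $(u,M,v)$ of the two lines are

$$\Big(\chi_2,\ \frac{S_1\mathcal ES_4}{D_1D_4},\ \chi_2\Big),\qquad\Big(\chi_1,\ \frac{S_2\mathcal E'S_5}{D_2D_5},\ \chi_1\Big).$$

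For the opposite chirality of the second line, each matrix is transposed. The Fierz identity gives the contraction of the two lines:

$$\text{equal chiralities: }\ 4(u\wedge u')(v\wedge v')\,\mathrm{tr}(M\,\mathrm{adj}M'),$$

$$\text{opposite chiralities: }\ 4(\tilde u^TM'\tilde v)(\tilde u'^TM\tilde v'),\qquad\tilde u=(-u_2,u_1)^T.$$

By gauge invariance the longitudinal polarizations can be replaced by $2\alpha k_1/Q_1$ and $2\beta k_2/Q_2$. For the interchanged photons we use $2Bk_2/Q_1$ and $2Ak_1/Q_2$. Thus $\mathcal E=\chi_1\chi_1^T$ and $\mathcal E'=\chi_2\chi_2^T$, and all graphs with a photon next to a meson vanish. Omitting the factor 4, we get

$$I_L=\frac{D_0D_3+\kappa^2}{D_0D_1D_2D_3D_4D_5}.\tag{8}$$

For transverse photons take $\mathcal E=\chi_2\chi_1^T$ and $\mathcal E'=\chi_1\chi_2^T$. Graphs with a photon next to a meson now add the following data:

- $(\chi_1/\bar P,\ S_4/D_4,\ \chi_2)$ on the first line;
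- $(-\chi_2/\bar R,\ S_5/D_5,\ \chi_1)$ on the second line, for equal chirality;
- $(\chi_1,\ S_2^T/D_2,\ \chi_2/R)$ on the second line, for opposite chirality.

The contractions give $I_T=I_1+\dots+I_6$, where

$$\begin{aligned}I_1&=\frac{-D_6}{D_0D_1D_2D_4D_5},&I_2&=\frac{D_4+D_5-\bar x\bar y}{\bar P\bar R\,D_0D_3D_4D_5},\\I_3&=\frac{\kappa(x-a)(b'+\bar y)}{D_0D_1D_2D_3D_4D_5},&I_4&=\frac{-(b+y)(x-a)b'}{R\,D_0D_1D_2D_3D_4},\\I_5&=\frac{a(b'+\bar y)(\bar x-a')}{\bar P\,D_0D_2D_3D_4D_5},&I_6&=\frac{\kappa}{\bar PR\,D_0D_2D_3D_4}.\end{aligned}\tag{9}$$

The sum $I_1+I_2$ is invariant under sw, with $a\leftrightarrow-b$. The sum $I_3+\dots+I_6$ is invariant under sw combined with the bar.

Put $J_{L,T}=\int d^4l\,I_{L,T}/(i\pi^2)$. Each line supplies $eg^2F_i\delta^{cd}/(8N_c)$, the two gluons have a symmetry factor $1/2$, and we have extracted $8\times4$. The prefactor is therefore $\mathcal N/4$. Multiplying by $4\alpha\beta/(Q_1Q_2)$, or by $2\,\underline\varepsilon_1\cdot\underline\varepsilon_2$, gives (2) and (3).

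**Reduction to triangles and bubbles.** The $D_j$ are affine functions of only three variables, $(a,b,D_0)$. Partial fractions therefore reduce (8) and (9) to scalar triangles and bubbles. As in [9], the coefficient of a triangle is the residue at its triple pole. The coefficient of a bubble is the limit at infinity of the residue along its double pole.

The sum of graphs is infrared finite, since each line is a gauge-invariant colour-singlet vertex. We may thus keep the numerators four-dimensional and continue only the measure to $d=4-2\epsilon$.

Let $m_{ij}=-(a_i-a_j)(b_i-b_j)-i0$. A bubble equals $1/\epsilon+2-\ln m_{ij}$, or zero if $m_{ij}=0$. The standard three-mass triangle [10], continued to $m_{12}=-xy-i0$, gives

$$\int\frac{d^4l}{i\pi^2}\frac1{D_1D_2D_{3+k}}=-\frac{\Phi_k}{\Lambda_k}.$$

Its triple pole lies at

$$a=-x\nu,\quad b=y\nu,\quad\kappa=D_6\,\nu,\quad D_0=xy\nu,\quad D_6=-xy(1+\nu),\qquad\nu=\frac{A_kB_k}{\Lambda_k}.$$

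There $D_5=\Omega/\Lambda_1$ if $k=1$, and $D_4=-\Omega/\Lambda_2$ if $k=2$. Substitution in (8), together with the three barred triangles, gives the $\Phi$ terms of (4). For (9) the independent residues are:

| Terms | Triangle | Residue |
|---|---|---|
| $I_3+I_4$ | 123 | $-\beta xPR/(A\bar xy\bar y\Lambda_0)$ |
| $I_3+I_4$ | 124 | $-\alpha^2R\,[(B\beta x+\alpha y\bar y)/\Omega+1/\bar P]/(B\bar x\Lambda_1)$ |
| $I_3$ | 125 | $\beta^3x^2P\bar R/(Ay\bar y\Lambda_2\Omega)$ |
| $I_1$ | 124 | $\alpha R\Lambda_1/(B\bar P\Omega)$ |
| $I_1$ | 145, barred | $\alpha y\bar y\bar P\Lambda_1/(Bx\bar xR\,\Omega)$ |
| $I_1+I_2$ | 045, barred | $\Lambda_0(B\beta x\bar x+A\alpha y\bar y)/(AB\,x\bar xy\bar y\,PR)$ |

With their images under the two symmetries, these give $K_0$ and $K_1$.

For the bubbles we use two identities:

$$\frac{xy\,\kappa}{D_0D_1D_2}=\frac{D_6}{D_1D_2}-\frac1{D_0},\tag{10}$$

$$\Lambda_kD_6=x(y+B_k)D_1+y(x+A_k)D_2-xy\big[D_{3+k}+(x+A_k)(y+B_k)\big].$$

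The second shows that the bubble part of (10) divided by $D_{3+k}$ is $E_k$.

The $\kappa^2$ term of (8) is (10) times its barred image, divided by $x\bar xy\bar y$. In $D_6D_7/(D_1D_2D_4D_5)$, the bubble $(ij)$ has coefficient $[ij6][ij7]/([ijm][ijn])$. Here $m,n$ are the other two denominators, and brackets denote signed areas of triangles of points. Explicitly,

$$c_{12}=-\frac{xy(\Lambda_1+x\bar y)}{\Lambda_1\Lambda_2},\quad c_{14}=\frac{\alpha^2y\bar y}{\Lambda_1\bar\Lambda_1},\quad c_{25}=\frac{\beta^2x\bar x}{\Lambda_2\bar\Lambda_2},\quad c_{24}=\frac{x\bar y\bar PR}{\Lambda_1\bar\Lambda_2},$$

with $c_{45}=\bar c_{12}$ and $c_{15}=\bar c_{24}$. These coefficients sum to 1, so the ultraviolet poles cancel, and we obtain (6).

At infinity $I_3$ behaves like $I_L$, so it also gives $\mathcal L$. For $I_4$, use (10) and $b'/(D_3D_4)=(1/D_4-1/D_3)/\bar x$. This gives $(E_1-E_0)/(x\bar xyR)$, and $I_5$ gives its image. The bubbles of $I_6$ cancel because $m_{03}m_{24}=m_{04}m_{23}$. The terms $I_1$ and $I_2$ have none.

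**Triangles with a light-like side.** These occur only in $I_T$. Put $\Gamma_{ij}=-m_{ij}^{-\epsilon}/\epsilon^2$. A triangle with $m_{ij}=0$ equals $(\Gamma_{jk}-\Gamma_{ik})/(m_{jk}-m_{ik})$, and the triangle 012 equals $\Gamma_{12}/m_{12}$ [11].

Four denominators vanish together at two points: 0135 at $a'=b=\kappa=0$, and 0234 at $a=b'=\kappa=0$. Every term containing all four has a numerator that vanishes there, and we expand this numerator linearly in the $D_j$. For example, $\kappa\to(AD_1-PD_0)/x$ at the first point.

With $\delta=1/\bar R-1/R$, the contributions to $AB\,J_T$ are

$$\begin{aligned}0135:\quad&\frac{P\bar R\,p\bar r}{x\bar xy\bar y}+\frac P{x\bar x}\Big[\frac{\Gamma_{15}-\Gamma_{05}}{\bar R}-\frac{\Gamma_{13}-\Gamma_{03}}R\Big]+\frac{y-\bar R}{y\bar y\bar P}(\Gamma_{05}-\Gamma_{03}),\\0234:\quad&\frac{\bar pr}{\bar P}\Big(\frac1R-\frac R{y\bar y}\Big)+\frac{R-\bar y}{y\bar y\bar P}(\Gamma_{23}-\Gamma_{03})+\frac\delta{\bar x}(\Gamma_{04}-\Gamma_{03}),\\012,\,345:\quad&-\frac\delta{\bar P}(\Gamma_{12}+\Gamma_{45}),\\014:\quad&-\frac{\delta A\alpha}{x\bar x\bar P}(\Gamma_{14}-\Gamma_{04}),\\025,\,235:\quad&\frac{B\beta}{y\bar y\bar P}\Big[\frac{\Gamma_{25}-\Gamma_{23}}R-\frac{\Gamma_{25}-\Gamma_{05}}{\bar R}\Big].\end{aligned}$$

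The triangle 134 has zero residue.

Now average over $y\leftrightarrow\bar y$, which flips $\delta$ and exchanges $\Gamma_{05}$ with $\Gamma_{23}$. The last two lines vanish, as does the last term of the second line. The terms in $\Gamma_{05}-\Gamma_{03}$ and $\Gamma_{23}-\Gamma_{03}$ cancel each other. The bracket in the first line becomes $-p\bar r/\bar R$. The third line becomes $\delta\ln(x/\bar x)\ln y/\bar P$. All infrared poles have cancelled, and the remainder is (7). This completes the derivation of (4) and (5).

**Convergence.** The pole at $\Omega=0$ is removable in the averaged kernels. On this curve the triple poles 124, 125, 145 and 245 coincide, so the singular terms combine into a multiple of the box 1245. This box [10] equals

$$\frac{2\mathrm{Li}_2(z)-2\mathrm{Li}_2(z')+(\ln zz'-2\pi i)\ln\frac{1-z}{1-z'}}{A\alpha B\beta\,(z-z')},\qquad z=-\frac{x\bar x}{A\alpha},\quad z'=-\frac{y\bar y}{B\beta},$$

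and is regular at $z=z'$.

Near a corner of the unit square, the maximum principle in complex $x$ then lets us replace $|\Omega|$ by $x\bar x+y\bar y$ in estimates. Also $|\Lambda_k|\gtrsim x+y$, while $\Phi_k/\Lambda_k$ and $E_k$ grow at most logarithmically. Term by term, the averaged kernels are bounded by $1/(x\bar xy\bar y)$ times logarithms. Hence (2) and (3) converge for all $A,B>0$.

### 2.2 Interpretation in terms of QCD factorization

All limits below are taken on the kernels, at fixed $x$ and $y$.

#### 2.2.1 GDA in the limit $W^2\ll Q_1^2$

This is the limit $B\to\infty$ at fixed $A$. In (5), only $K_0\Phi_0$ and the image of $K_1\Phi_1$ are unsuppressed. Their coefficients tend to

$$\pm\frac1{Ay\bar y}\Big(\frac P{x\bar x}-\frac1P\Big),$$

and $\Phi_2-\Phi_0=O(\ln B/B)$, so they cancel. All other terms of (4) and (5) are $O(\ln B/B)$. The same holds with the photons interchanged.

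Two-gluon exchange is therefore suppressed by $W^2/Q_1^2$, up to a logarithm. It leaves the leading GDA formula of [5] unchanged.

#### 2.2.2 Quark and gluon TDAs for longitudinal photons in the limit $Q_1^2\gg Q_2^2$

This is the limit $A\to0$ at fixed $B$. Up to $O(A\ln A)$ in the kernel,

$$M_{LL}=\frac{\mathcal N}{Q_1Q_2}\int dx\,dy\,\frac{\phi_1(x)}{x\bar x}\,\phi_2(y)\left[\int_{-y}^{\bar R}\frac{db\ \beta\,G(b,y)}{(b-i0)(b'-i0)}+\frac2B\,C\Big(x,\frac yB\Big)\right].\tag{11}$$

The first term is the Born gluon coefficient function convoluted with the one-loop gluon TDA for $\gamma^*_L\to V_2$. This TDA is proportional to $\int dy\,\phi_2G$. In the $\overline{\rm MS}$ scheme and for $b<B$,

$$G=\theta(b+y)\left[\frac1\beta\ln\frac{\mu^2\beta}{A(b+y)(\bar R-b)}+g(b+y,R,\beta)\right]-\theta(b)\,g(b,B,\bar R),\tag{12}$$

$$g(s,m,n)=\frac{s\left[\bar ys\ln\frac{\mu^2}{As}+n(m-s)\ln\left(1-\frac sm\right)-m(n-s)\ln\left(1-\frac sn\right)\right]}{y\bar y\,mn}+\frac{bb'}{y\,mn}.$$

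For $b>B$, exchange $b\leftrightarrow b'$ and $y\leftrightarrow\bar y$.

In the second term of (11), put $B=2\xi/(1-\xi)$ and $y=(X-\xi)/(1-\xi)$. It becomes

$$\int_\xi^1\frac{dX}\xi\;C\Big(x,\frac{X-\xi}{2\xi}\Big)\,\phi_2\Big(\frac{X-\xi}{1-\xi}\Big),$$

which is a convolution with the Born quark TDA of [5]. With $Y=\ln t-i\pi$, $r=\ln(1+t)$ and $L=\ln(xQ_1^2/\mu^2)$,

$$\begin{aligned}C(x,t)={}&\frac{x(\ln x+Y)+\bar x(\ln\bar x+r)}{x+t}-\Big[1+\frac{t(1+t)}{(x+t)^2}\Big]\Phi\Big(\frac{\bar x}x,\frac1t\Big)-\frac Y{1+t}-\frac rt\\&-(1+2t)\Big[\frac{YL+Y^2/2}{1+t}-\frac{rL+r^2/2}t\Big].\end{aligned}\tag{13}$$

Up to normalization, this is the known pure-singlet coefficient function of meson electroproduction [12]. The new statements are (11) and (12).

To prove them, we first compute the gluon TDA. For $\varepsilon_1\propto k_1$, the first quark line is the bilinear $k_{1\mu}F^{\mu i}\,k_{1\nu}F^{\nu i}$ in the gluon field strength, times $1/(D_1D_4)$. The corresponding light-ray operator fixes $b$ instead, so that

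$$G=\int\frac{da\,d^{d-2}l_\perp}{2i\pi^{d/2}}\;\frac{D_0D_3+\kappa^2-\epsilon\,aba'b'}{D_0D_2D_3D_5}.$$

For $b<B$, closing the $a$ contour picks the pole of $D_2$ if $b>-y$, and that of $D_0$ if $b>0$. With $s=b+y$ and $\kappa=sk$, the first pole gives

$$\int_0^\infty\frac{dk\,(sk)^{-\epsilon}}{A(\beta-s)+\beta k}\left[1+\frac{s^2k+\epsilon\,bb'(A+k)}{y(Ab'+Rk)}\right].$$

The second gives minus the same integral, without the 1 in the bracket and with $(s,R,\beta)\to(b,B,\bar R)$. Integrating and subtracting the pole gives (12). The terms in $bb'$ drop out of (11), because their integral is $1/R+1/\bar R-(1+2B)/(R\bar R)=0$.

Next we take the limit of $J_L$. The interchanged term of (2) is $O(A\ln A)$. In the reduction of (8), all coefficients are regular at $A=0$. Only the bubbles 03, 05, 23, 25 and the triangles 123, 125, 045, 245 are singular.

Each of these integrals is its value at $A=0$ plus its collinear part [13]. In the collinear part $a,\kappa=O(A)$, so that $D_1\to-xb$ and $D_4\to-\bar xb'$. For the bubbles this splitting is trivial. For the triangles it is the identity (with $\mu=1$)

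$$\Phi_0=\Gamma_{12}-\Gamma_{13}+\int_0^R\frac{ds}{s-y-i0}\Big[\frac1\epsilon-\ln\frac{As(R-s)}R\Big]+O(A\ln A)$$

and its analogues.

The reduction is an identity between rational functions. The collinear parts therefore add up to the collinear limit of (8), which is the gluon term of (11).

The values at $A=0$ follow from (4) by dropping the four bubbles and replacing $\Phi_0\to\Gamma_{12}-\Gamma_{13}$ and $\Phi_2\to\Gamma_{12}-\Gamma_{15}$. After averaging, they give $\beta x\bar xJ_L\to2C/B$, with $L$ replaced by $L-1/\epsilon$ in (13). This pole cancels that of the gluon term, since the sum is finite. This proves (11).

## 3 Computation at large $W^2$

Now let $A\approx Q_2^2/W^2$ and $B\approx Q_1^2/W^2$ tend to zero at a fixed ratio, again at fixed $x$ and $y$. Define

$$\ell=\frac1{x\bar xQ_1^2-y\bar yQ_2^2}\ln\frac{x\bar xQ_1^2}{y\bar yQ_2^2}>0 .$$

The interchanged terms of (2) and (3) are negligible at the accuracy below.

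**Longitudinal photons.** In (4), the factor multiplying $\Phi_1/\Omega$ tends to 2. The averages of $\mathrm{Re}\,\Phi_1$ and $\mathrm{Re}\,\Phi_2$ both tend to $\pi^2/2$, because $h(u)+h(1/u)=h(0)=\pi^2/3$, and so they cancel. The only double logarithm comes from $\mathrm{Re}\,\Phi_0\to-\ln A\ln B$. Hence

$$\mathrm{Im}\,J_L\simeq4\pi W^2\ell+O(\ln A),\qquad\mathrm{Re}\,J_L\simeq\frac2{x\bar xy\bar y}\ln\frac{W^2}{Q_1^2}\ln\frac{W^2}{Q_2^2}+O(\ln A).\tag{14}$$

For $\rho^0\rho^0$, the imaginary part reproduces Eqs. (3.10) and (4.1) of [6], including the normalization. The real part is absent from the impact representation. It has the same power of $W$ as the Born quark exchange of [5].

**Transverse photons.** Here the impact representation gives zero in the forward direction [6]. Put $s_x=(x-\bar x)/(x\bar x)$, and define $s_y$ in the same way. Then

$$K_0=\frac{s_x}{Ay^2\bar y}+\frac{s_y}{Bx^2\bar x}+O(1),$$

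$$K_1=\frac\alpha{B\Omega}\left[-y\bar y\,s_xs_y+A\frac{y\bar y\,s_y}{x\bar x^2}+B\Big(\frac1{x\bar xy}-4\Big)+O(A^2)\right].$$

These multiply $\mathrm{Im}\,\Phi_0=\pi(p+r)$ and $\mathrm{Im}\,\Phi_1=\pi\ln[\alpha R/(B\bar P)]$. The other terms of $\mathrm{Im}\,J_T$ are $O(1)$.

The $s_xs_y$ term averages to zero, since $\mathrm{Im}\,\Phi_1$ is a function of $x$ plus a function of $y$. The terms proportional to $\pi s_y\ln(y/\bar y)/(4Bx^2\bar x^2)$ have total coefficient $1+(Ay\bar y-Bx\bar x)/\Omega$, which tends to zero. Their images cancel in the same way. What remains is

$$\frac\pi\Omega\Big(\frac1{2x\bar xy\bar y}-4\Big)\Big(\frac12\ln\frac{y\bar y}{x\bar x}-\ln B\Big)+\text{sw}.$$

The limiting kernel is integrable against the DAs, and it gives

$$\mathrm{Im}\,M_{TT}\to-\frac\pi4\,\mathcal N\,\underline\varepsilon_1\!\cdot\underline\varepsilon_2\int dx\,dy\,\phi_1(x)\phi_2(y)\Big(\frac1{x\bar xy\bar y}-8\Big)\ell .\tag{15}$$

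Since $x\bar xy\bar y\le1/16$, this integral is strictly positive for positive DAs. It is also independent of energy, whereas the transverse Born kernel of [5] falls as $1/W^2$. For transverse photons, as for longitudinal ones, two-gluon exchange therefore exceeds quark exchange by a factor of order $\alpha_sW^2/Q^2$ at high energy.
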